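\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage{parskip}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}[theorem]{Conjecture}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Ea}{\mathsf{E}^{+}}
\newcommand{\Em}{\mathsf{E}^{\times}}
\newcommand{\Av}{\mathbb{E}_{x}}

\title[Sums of distance sets]{Sums of distance sets over prime fields and a conjecture of Cheong, Koh, and Pham}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{52C10, 11T23, 11B30}

\begin{document}

\begin{abstract}
Let $\Delta(E)$ be the distance set of $E\subset\F_q^d$, where $d\equiv 2 \bmod 4$ and $q\equiv 3\bmod 4$. Cheong, Koh, and Pham conjectured that $\Delta(E)+\Delta(F)$ covers more than half of $\F_q$ whenever $|E||F|^2\ge Cq^{3d/2}$. Our first aim is to prove this conjecture for prime fields, with any proportion less than one in place of one half. The second is to show that, over these fields, the distance sets of any four sets of size at least $Cq^{d/2}$ add up to the whole field. Both thresholds are optimal up to the constant. In particular, the logarithmic loss in the recent solution of the Erd\H{o}s--Falconer problem over prime fields, which cannot be removed for one distance set, disappears when two distance sets are added. The proofs rest on a fourth moment estimate for the Fourier transform of a planar distance measure.
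\end{abstract}
\maketitle

\section{Introduction}

\subsection{Distance sets and their sums}
The $N\times N$ integer grid determines only $O(N^2/\sqrt{\log N})$ distances, because few integers are sums of two squares. Guth and Katz \cite{GK} proved that every set of $n$ points in $\mathbb R^2$ determines at least $cn/\log n$ distances, and the grid shows that some logarithmic factor has to be present. The situation changes if we add two squared distances of the grid: we then obtain sums of four squares, and by Lagrange's theorem these include every non-negative integer below $N^2$. This paper concerns a finite field version of this phenomenon for arbitrary sets.

We write $X\ll Y$, or $Y\gg X$, if $X\le CY$ for an absolute constant $C$. Implied constants never depend on the field or on the dimension.

Let $\F_q$ be a finite field of odd order. For $x\in\F_q^d$ and $E\subset\F_q^d$, put
\[\|x\|=x_1^2+\cdots+x_d^2,\qquad \Delta(E)=\{\|x-y\|\colon x,y\in E\}.\]
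The Erd\H{o}s--Falconer problem asks for the size of $E$ that forces $|\Delta(E)|\gg q$. Iosevich and Rudnev \cite{IR} obtained the exponent $(d+1)/2$, and Hart, Iosevich, Koh, and Rudnev \cite{HIKR} showed that it cannot be lowered in general when $d$ is odd. For even $d$ the expected exponent is $d/2$.

Koh, Pham, Shen, and Vinh \cite{KPSV} studied the sumset
\[\Delta(E)+\Delta(F)=\Delta(E\times F),\]
where $E,F\subset\F_q^d$. Using additive energies on the paraboloid, they proved that it has more than $q/2$ elements provided that
\[|E||F|\ge Cq^{d+\frac13}.\]
Cheong, Koh, and Pham \cite{CKP} then treated sets of unequal sizes. When $d$ is odd, or $d\equiv 2\bmod 4$ and $q\equiv 3\bmod 4$, they reached the same conclusion under the condition
\[|E||F|^2\ge Cq^{\frac{3d+1}{2}}.\]
Both results are essentially sharp in odd dimensions. For the even dimensions covered by their theorem, Cheong, Koh, and Pham proposed the following.

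\begin{conjecture}[\cite{CKP}]\label{conj}
Let $d\equiv 2\bmod 4$ and $q\equiv 3\bmod 4$. If $E,F\subset\F_q^d$ satisfy $|E||F|^2\ge Cq^{3d/2}$ or $|E|^2|F|\ge Cq^{3d/2}$ for a sufficiently large constant $C$, then
\[|\Delta(E)+\Delta(F)|>\frac q2.\]
\end{conjecture}

Much more is now known about a single distance set when $q=p$ is prime. Murphy, Petridis, Pham, Rudnev, and Stevens \cite{MPPRS} obtained the exponent $5/4$ in the plane, and Pham, Shen, and Xue \cite{PSX} showed how to transfer planar results to all even dimensions. In 2026, Lewko \cite{Le} and, independently, Miao and Xie \cite{MX} proved the Szemer\'edi--Trotter theorem over $\F_p$. Building on this, Pham, Shen, Tran, and Xue \cite{PSTX} proved an analogue of the Guth--Katz theorem. In the setting of Conjecture \ref{conj}, they showed that
\[|E|\ge p^{d/2}\quad\Longrightarrow\quad|\Delta(E)|\gg\frac{p}{\log p},\]
and that $|\Delta(E)|\gg p$ when $E$ is larger by a logarithmic factor.

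These results give a version of Conjecture \ref{conj} with a logarithmic loss, and with an unspecified constant in place of $1/2$. They cannot be sharpened to give the conjecture itself. Indeed, for every fixed $C$ there are sets with $|E|\ge Cp^{d/2}$ and $|\Delta(E)|=o(p)$, so a proof has to make use of the addition.

\subsubsection{\textbf{Sums of two and of four distance sets}}
Our main theorem establishes Conjecture \ref{conj} over prime fields, in a stronger form.

\begin{theorem}\label{thm:two}
For every $\epsilon>0$ there is a constant $C=C(\epsilon)$ with the following property. Let $p\equiv 3\bmod 4$ be a prime and let $d\equiv 2\bmod 4$. If $E,F\subset\F_p^d$ satisfy $|E||F|^2\ge Cp^{3d/2}$, then
\[|\Delta(E)+\Delta(F)|\ge(1-\epsilon)p.\]
\end{theorem}

With four summands, no element is missed.

\begin{theorem}\label{thm:four}
There is an absolute constant $C$ with the following property. Let $p\equiv 3\bmod 4$ be a prime and let $d\equiv 2\bmod 4$. If each of $E_1,\dots,E_4\subset\F_p^d$ has at least $Cp^{d/2}$ elements, then
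\[\Delta(E_1)+\Delta(E_2)+\Delta(E_3)+\Delta(E_4)=\F_p.\]
\end{theorem}

Taking all of the sets equal to $X\times X$, we obtain a result on the Erd\H{o}s--Falconer problem for Cartesian products.

\begin{corollary}
For every $\epsilon>0$ there is a constant $C=C(\epsilon)$ such that, for every prime $p\equiv 3\bmod 4$ and every $X\subset\F_p$ with $|X|\ge Cp^{1/2}$, we have $|\Delta(X^4)|\ge(1-\epsilon)p$ and $\Delta(X^8)=\F_p$.
\end{corollary}

Theorems \ref{thm:two} and \ref{thm:four} are proved in Section \ref{sec:sums}. The proofs use the Szemer\'edi--Trotter theorem, whose analogue over $\F_q$ fails in the presence of large subfields. We do not settle Conjecture \ref{conj} for fields of non-prime order.

\subsubsection{\textbf{A fourth moment estimate}}
From now on $p\equiv 3\bmod 4$ is a prime unless we say otherwise, and $\chi(t)=e^{2\pi it/p}$. For a non-empty set $A\subset\F_p^2$, define
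\[\beta_A(s)=\frac1{|A|^2}\sum_{x,y\in A}\chi(s\|x-y\|),\qquad s\in\F_p.\]
This is the Fourier transform of a probability measure supported on $\Delta(A)$. The main new ingredient of the paper is the following bound, whose right-hand side does not depend on $p$.

\begin{theorem}\label{thm:moment}
Let $A\subset\F_p^2$ have $Kp$ elements, and suppose that $K_*:=\max\{K,1/K\}$ is at most $p^{1/500}$. If no line contains more than $p^{3/4}$ points of $A$, then
\[\sum_{s\ne0}|\beta_A(s)|^4\ll\min\{K^{-1},K^{-5/2}\}\log^2(2K_*).\]
\end{theorem}

Let us describe the argument when $K$ is about $1$. The work of Pham, Shen, Tran, and Xue gives $\sum_s|\beta_A(s)|^2\ll\log p$, which disposes of the small values of $\beta_A$. It remains to show that the $L$-th largest value of $|\beta_A|$ is $O(L^{-1/4-c})$ for some $c>0$, however small $L$ is compared with $p$.

We do this in two steps. First, we count trapezoids in $A$ for which the ratio of the parallel sides lies in a given set $R$. This count loses a factor $\log|R|$ instead of $\log p$. It is a truncated form of the summation over rich lines used by Pach and Sharir \cite{PS}. A logarithm of the same origin was removed from short-time Strichartz estimates on the torus by Herr and Kwak \cite{HK}.

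Second, we use the trapezoid count to show that if $|\beta_A|$ is about $L^{-1/4}$ on a set $S$ of $L$ frequencies, then $S$ has multiplicative energy close to $L^3$, while all its large subsets have additive energy at least about $L^{5/2}$. Shkredov's eigenvalue method \cite{Sh} shows that these two properties are incompatible. The use of sum-product estimates on a set of large Fourier coefficients goes back to Bourgain, Glibichuk, and Konyagin \cite{BGK}.

\subsection{Sharpness of the results}
The thresholds $p^{3d/2}$ and $p^{d/2}$ in Theorems \ref{thm:two} and \ref{thm:four} cannot be replaced by quantities of smaller order, and Theorem \ref{thm:two} has no analogue with one summand (Lemma \ref{lem:grid}). In the remaining even-dimensional cases, namely $d\equiv 0\bmod 4$ or $p\equiv 1\bmod 4$, the statement of Theorem \ref{thm:two} is false (Lemma \ref{lem:split}).

Section \ref{sec:energy} contains the energy bounds that we need. In Section \ref{sec:moment} we estimate the large values of $\beta_A$ and prove Theorem \ref{thm:moment}. Section \ref{sec:sums} passes from $\F_p^d$ to the plane and completes the proofs of the distance theorems. The examples are given in Section \ref{sec:examples}.

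\section{Energy bounds}\label{sec:energy}

For subsets $X,Y$ of an abelian group, let $r_{X-Y}(z)$ be the number of pairs $(x,y)\in X\times Y$ with $x-y=z$. The additive energy of a set $S\subset\F_p$ and the multiplicative energy of a function $\omega\colon\F_p^*\to[0,\infty)$ are
\[\Ea(S)=\sum_z r_{S-S}(z)^2,\qquad \Em(\omega)=\sum_{\rho\ne0}\Big(\sum_{s\ne0}\omega(\rho s)\omega(s)\Big)^2.\]
For $S\subset\F_p^*$ we write $\Em(S)=\Em(1_S)$. We will use the Szemer\'edi--Trotter theorem in the following form.

\begin{theorem}[\cite{Le}, Theorem 1; \cite{MX}, Theorem 1.1]\label{thm:ST}
The number of incidences between $u$ points and $v$ lines in $\F_p^2$ is
\[\ll (uv)^{2/3}+u+v+\frac{uv}{p}.\]
\end{theorem}

\subsection{Energy of parallel segments}
By a direction we mean a one-dimensional subspace $w\subset\F_p^2$. Given $A\subset\F_p^2$, let $N_w$ be the number of ordered pairs of distinct points $x,y\in A$ with $x-y\in w$.

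\begin{lemma}\label{lem:parallel}
Let $A\subset\F_p^2$ be a set of $n$ points with at most $k$ on any line. For every $M\ge1$, we have
\[\sum_wN_w\min\{N_w,Mn\}\ll n^3\log(2M)+\frac{n^4}{p}+n^2k\min\{k,M\}.\]
\end{lemma}

\begin{proof}
For a line $\ell$, put $i(\ell)=|A\cap\ell|$. The function $\phi(t)=Mt^2/(M+t)$ is convex on $[0,\infty)$, and
\[\tfrac12\,t\min\{t,M\}\le\phi(t)\le t\min\{t,M\}.\]
Since $N_w/n$ is the average of $i(x+w)-1$ over $x\in A$, Jensen's inequality gives
\begin{equation}\label{eq:jensen}
\sum_wN_w\min\{N_w,Mn\}\le 2n\sum_\ell i(\ell)(i(\ell)-1)\min\{i(\ell),M\}.
\end{equation}

Let $j_0=C_0(1+n/p)$, where $C_0$ is a large absolute constant. As $\sum_\ell i(\ell)(i(\ell)-1)\le n^2$, the lines with $i(\ell)\le j_0$ contribute at most $j_0n^2$ to the last sum. For $j\ge j_0$, Theorem \ref{thm:ST} shows that $O(n^2/j^3+n/j)$ lines have $i(\ell)\ge j$. Summing over $j=j_0,2j_0,4j_0,\dots$ with $j\le k$, we see that the remaining lines contribute
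\[\ll\sum_j\Big(\frac{n^2}{j}+nj\Big)\min\{j,M\}\ll n^2\log(2M)+nk\min\{k,M\}.\]
Inserting both contributions in \eqref{eq:jensen} proves the lemma.
\end{proof}

Our first application is to trapezoids with prescribed ratios. For a set $A\subset\F_p^2$ of $n\ge 1$ points, $\rho\in\F_p^*$, and $M\ge 1$, define
\begin{equation}\label{eq:theta}
e(\rho)=\frac1{n^3}\sum_{u\in\F_p^2}r_{A-A}(u)\,r_{A-A}(\rho u),\qquad
\Theta(M)=\max_{\substack{R\subset\F_p^*\\ |R|\le M}}\ \sum_{\rho\in R}e(\rho).
\end{equation}

\begin{corollary}\label{cor:theta}
If $A$ has $n=Kp$ points, with at most $k$ on any line, then for every $M\ge1$ we have
\begin{align}
\Theta(M)&\ll\log(2M)+K+\frac{kM}{n},\label{eq:theta1}\\
\Theta(M)&\ll\log p+K+\frac{p+k^2}{n}.\label{eq:theta2}
\end{align}
\end{corollary}

\begin{proof}
Let $R\subset\F_p^*$ be non-empty. If $u\ne0$ lies in the direction $w$, then
\[\sum_{\rho\in R}r_{A-A}(\rho u)\le\min\{N_w,|R|n\}.\]
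Treating $u=0$ separately, we get
\[n^3\sum_{\rho\in R}e(\rho)\le|R|n^2+\sum_wN_w\min\{N_w,|R|n\}.\]
Now apply Lemma \ref{lem:parallel}, using $|R|\le M$ for \eqref{eq:theta1} and $|R|\le p$ for \eqref{eq:theta2}.
\end{proof}

The second application is the prime field analogue of a bound that is well known over the reals; see Roche-Newton and Rudnev \cite{RR}.

\begin{corollary}\label{cor:eight}
Let $S\subset\F_p$ with $1\le|S|=L\le p^{1/2}$, and let $\omega$ be the restriction of $r_{S-S}$ to $\F_p^*$. Then $\Em(\omega)\ll L^6\log(2L)$.
\end{corollary}

\begin{proof}
The energy $\Em(\omega)$ counts the solutions in $S$ of
\[\frac{s_1-s_2}{s_3-s_4}=\frac{s_5-s_6}{s_7-s_8}\]
in which all four differences are non-zero. It is therefore at most $\sum_wN_w^2$ for the set $S\times S$. This set has $n=L^2$ points, at most $L$ of which lie on a line, so $N_w\le Ln$. Lemma \ref{lem:parallel} with $k=M=L$ gives the bound $O(L^6\log(2L)+L^8/p)$.
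\end{proof}

\subsection{Additive and multiplicative energy}
The next lemma is proved by the eigenvalue method of Shkredov \cite{Sh}, after a choice of popular ratios in the style of Konyagin and Shkredov \cite{KS}. These arguments were developed over the reals, and Theorem \ref{thm:ST} makes them available in $\F_p$. We only need an exponent below $5/2$ and do not optimize it.

\begin{lemma}\label{lem:sumproduct}
Let $S\subset\F_p^*$ with $1\le|S|=L\le p^{1/4}$, and write $\Em(S)=L^3/M$. Then there is a subset $S'\subset S$ such that
\[|S'|\ge\frac{L}{4M}\qquad\text{and}\qquad\Ea(S')\ll M^3L^{2.49}.\]
\end{lemma}

\begin{proof}
Note that $M\ge1$. Let $P$ be the set of $\rho$ having at least $L/(2M)$ representations $\rho=s/s'$ with $s,s'\in S$. Then $|P|\le\min\{2ML,L^2\}$. The ratios outside $P$ contribute at most half of $\Em(S)$, so at least $L^2/(2M)$ pairs $(s,s')$ have $s/s'\in P$. Let $S'$ consist of those $s\in S$ for which $s/s'\in P$ for at least $L/(4M)$ elements $s'\in S$. Then $|S'|\ge L/(4M)$.

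\textbf{Step 1.} Put $D=M^5$. We claim that for every $B\subset\F_p$ with $|B|\le L^2$ and every $\tau>0$, the set $X=\{x\colon r_{S'-B}(x)\ge\tau\}$ satisfies
\begin{equation}\label{eq:level}
|X|\ll \frac{DL|B|^2}{\tau^3}.
\end{equation}
We may assume that $X$ is non-empty, so that $\tau^2\le L|B|$. Each $x\in X$ can be written as $\rho s'-b$, with $(\rho,s',b)\in P\times S\times B$, in at least $\tau L/(4M)$ ways. These representations are incidences between the points of $S\times X$ and the lines $z\mapsto\rho z-b$. There are $|P||B|\le L^4\le p$ such lines, so Theorem \ref{thm:ST} yields
\[\frac{\tau L|X|}{M}\ll(ML^2|B||X|)^{2/3}+ML|B|+L|X|.\]
If the first term on the right is the largest, we obtain \eqref{eq:level} directly. If the second is the largest, then $|X|\ll M^2|B|/\tau\le M^2L|B|^2/\tau^3$. If the third is the largest, then $\tau\ll M$, and $|X|\le L|B|/\tau\ll M^2L|B|/\tau^3$. This proves the claim.

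Write $r=r_{S'-S'}$. Dyadic summation of \eqref{eq:level} gives, for all $\tau>0$,
\begin{equation}\label{eq:tails}
\sum_zr(z)^3\ll DL^3\log(2L),\qquad\sum_{z\colon r(z)\ge\tau}r(z)^2\ll\frac{DL^3}{\tau}.
\end{equation}
In the same way, $\sum_xr_{S'-B}(x)^2\ll\tau L|B|+DL|B|^2/\tau$. With $\tau=(D|B|)^{1/2}$, this becomes
\begin{equation}\label{eq:mixed}
\sum_zr_{B-B}(z)r(z)=\sum_xr_{S'-B}(x)^2\ll D^{1/2}L|B|^{3/2}.
\end{equation}

\textbf{Step 2.} By the pigeonhole principle, there is $h\ge1$ such that the set $U=\{z\colon h\le r(z)<2h\}$ satisfies
\[\Ea(S')\ll E_0\log(2L),\qquad\text{where } E_0=h^2|U|.\]
We have $|U|\le L^2$. Also, \eqref{eq:level} with $B=S'$ gives $h\ll DL^3/E_0$.

Consider the real symmetric matrices
\[G=(1_U(a-b))_{a,b\in S'},\qquad H=(r(a-b))_{a,b\in S'}.\]
The matrix $H$ is positive semidefinite, since $r(a-b)=\sum_x1_{S'}(x+a)1_{S'}(x+b)$. The largest eigenvalue $\mu$ of $G$ is at least its average row sum, so $\mu\ge h|U|/L$. It has a unit eigenvector $v$ with non-negative entries. As $H\ge hG$ entrywise, we have $\langle Hv,v\rangle\ge h\mu$. Computing the trace in an orthonormal eigenbasis of $G$ that contains $v$, we find that
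\[\operatorname{tr}(G^2H)\ge\mu^2\langle Hv,v\rangle\ge h\mu^3.\]

For an upper bound, let $c(x,y)$ be the number of $a\in S'$ with $a-x,a-y\in S'$. Then
\[\operatorname{tr}(G^2H)=\sum_{x,y\in U}c(x,y)\,r(x-y),\qquad\sum_{x,y\in\F_p}c(x,y)^2=\sum_zr(z)^3.\]
The Cauchy--Schwarz inequality and \eqref{eq:tails} now give
\[h^2\mu^6\ll DL^3\log(2L)\sum_zr_{U-U}(z)\,r(z)^2.\]
Split the last sum according to whether $r(z)<\tau$. By \eqref{eq:tails} and \eqref{eq:mixed}, it is
\[\ll\tau D^{1/2}L|U|^{3/2}+\frac{DL^3|U|}{\tau},\]
which is $O(D^{3/4}L^2|U|^{5/4})$ for the best choice of $\tau$. It follows that
\[h^8|U|^{19/4}\ll D^{7/4}L^{11}\log(2L).\]
Multiplying by $h^{3/2}\ll(DL^3/E_0)^{3/2}$, we arrive at
\[E_0^{25/4}\ll D^{13/4}L^{31/2}\log(2L).\]
Hence $\Ea(S')\ll M^{13/5}L^{62/25}\log^2(2L)\ll M^3L^{2.49}$.
\end{proof}

\subsection{Distance energy}
For $A\subset\F_p^2$, let $\nu_A(t)$ be the number of pairs $(x,y)\in A^2$ with $\|x-y\|=t$. By Parseval's identity,
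\begin{equation}\label{eq:parseval}
\sum_{s\in\F_p}|\beta_A(s)|^2=\frac{p}{|A|^4}\sum_{t\in\F_p}\nu_A(t)^2.
\end{equation}
We quote the energy estimate behind the planar distance theorem of Pham, Shen, Tran, and Xue.

\begin{theorem}[\cite{PSTX}]\label{thm:GK}
Let $p\equiv3\bmod4$, and let $A\subset\F_p^2$ have $n$ points, where $1\le n<p/\sqrt6$. Then
\[\sum_t\nu_A(t)^2\ll n^3\log(2n).\]
\end{theorem}

For the reader's convenience, we recall how this is deduced in \cite{PSTX}. The Elekes--Sharir correspondence assigns to $A$ a family of $n^2$ lines in $\F_p^3$. At most $n$ of them pass through a point or lie in a plane, and $O(n)$ lie on a quadric. Let $R_j$ be the number of points on at least $j$ of these lines. The rich-point theorem of \cite{PSTX} for $j\ge3$, and \cite[Corollary 40]{Ko} for $j=2$, give $R_j\ll n^3/j^2+n^2/j$. The energy is $O(n^3+\sum_{2\le j\le n}jR_j)$.

\begin{corollary}\label{cor:L2}
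For every non-empty set $A\subset\F_p^2$ with $|A|=Kp$, we have
\[\sum_s|\beta_A(s)|^2\ll(1+K^{-1})\log p.\]
\end{corollary}

\begin{proof}
The case $p=3$ is trivial. If $K\le2/5$, combine Theorem \ref{thm:GK} with \eqref{eq:parseval}. Otherwise, partition $A$ into $O(K)$ sets $A_i$ of size at most $p/5$. Then $\nu_A\le\sum_{i,j}\nu_{A_i\cup A_j}$. Theorem \ref{thm:GK} and the triangle inequality in $\ell^2$ give $\sum_t\nu_A(t)^2\ll K^4p^3\log p$, and we apply \eqref{eq:parseval} again.
\end{proof}

Collinear sets satisfy much better bounds.

\begin{lemma}\label{lem:line}
If $A\subset\F_p^2$ consists of $k\ge 1$ collinear points, then
\[\max_{s\ne0}|\beta_A(s)|^2\le\frac{p}{k^2},\qquad\sum_{s\ne0}|\beta_A(s)|^4\le\frac{2p^2}{k^3}.\]
\end{lemma}

\begin{proof}
Write $A=\{x_0+tv\colon t\in T\}$ with $v\ne0$. Since $p\equiv3\bmod4$, we have $c:=\|v\|\ne0$. Moreover,
\[k^2\beta_A(s)=\sum_{t,t'\in T}\chi(sct^2)\,\chi(sct'^2)\,\chi(-2sctt').\]
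For $s\ne0$, the Cauchy--Schwarz inequality and orthogonality bound this by $p^{1/2}k$ in absolute value. Also $\nu_A\le2k$, so \eqref{eq:parseval} gives $\sum_s|\beta_A(s)|^2\le2p/k$. The second estimate follows from these two bounds.
\end{proof}

\section{Large Fourier coefficients of distance measures (Theorem \ref{thm:moment})}\label{sec:moment}

In this section $A\subset\F_p^2$ is a fixed non-empty set of $n=Kp$ points, $\beta=\beta_A$, and $e$ and $\Theta$ are given by \eqref{eq:theta}. We denote by
\[\lambda_1\ge\lambda_2\ge\cdots\ge\lambda_{p-1}\]
the values $|\beta(s)|$, $s\ne0$, in decreasing order. For $x\in\F_p^2$, put
\[\beta_x(s)=\frac1n\sum_{y\in A}\chi(s\|x-y\|).\]
Then $\beta(s)=\Av\beta_x(s)$, where $\Av$ is the average over $x\in A$.

We will use two standard facts. Suppose first that $\varphi(s)=\sum_t\mu(t)\chi(st)$ for a probability measure $\mu$ on $\F_p$. Then every $S\subset\F_p$ satisfies
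\begin{equation}\label{eq:posdef}
\Big(\sum_{s\in S}|\varphi(s)|\Big)^2\le|S|+\sum_{z\ne0}r_{S-S}(z)|\varphi(z)|.
\end{equation}
To see this, write $|\varphi(s)|=c_s\varphi(s)$ with $|c_s|=1$. The left-hand side is at most $\sum_t\mu(t)|\sum_{s\in S}c_s\chi(st)|^2$, and expanding the square gives \eqref{eq:posdef}.

Next, $\|\xi\|$ takes the value $0$ once and every other value $p+1$ times on $\F_p^2$. Hence $\sum_\xi\chi(s\|\xi\|)=-p$ for $s\ne0$. Completing the square, we get
\begin{equation}\label{eq:gauss}
\chi(s\|x\|)=-\frac1p\sum_{\xi\in\F_p^2}\chi\Big(2x\cdot\xi-\frac{\|\xi\|}{s}\Big),\qquad s\ne0.
\end{equation}
Therefore, for $s\ne0$,
\begin{equation}\label{eq:dual}
\beta(s)=-\frac1K\,\gamma\Big(-\frac1s\Big),\qquad\text{where }\
\gamma(t)=\frac1{p^2n}\sum_{\xi\in\F_p^2}\Big|\sum_{x\in A}\chi(2x\cdot\xi)\Big|^2\chi(t\|\xi\|).
\end{equation}
By Parseval's identity, $\gamma$ is also the Fourier transform of a probability measure. Thus \eqref{eq:posdef} applies to each of $\beta$, $\beta_x$, and $\gamma$. We also see that
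\begin{equation}\label{eq:sup}
\lambda_1\le1/K.
\end{equation}

\subsection{Correlations between frequencies}
The following lemma connects $\beta$ with the trapezoids of Section \ref{sec:energy}.

\begin{lemma}\label{lem:pair}
For all $s,s'\in\F_p^*$, we have
\begin{equation}\label{eq:pair}
\Av|\beta_x(s)\beta_x(s')|\le K^{-1}e(s/s')^{1/2}.
\end{equation}
Moreover, if $\omega\colon\F_p^*\to[0,\infty)$ is supported on at most $M$ elements, then
\begin{equation}\label{eq:weighted}
\Big(\sum_{s\ne0}\omega(s)|\beta(s)|\Big)^4\le K^{-2}\,\Em(\omega)\,\Theta(M^2).
\end{equation}
\end{lemma}

\begin{proof}
Expand $|\beta_x(s)\beta_x(s')|^2$ as a sum over $y_1,\dots,y_4\in A$. The phase
\[s(\|x-y_1\|-\|x-y_2\|)+s'(\|x-y_3\|-\|x-y_4\|)\]
is an affine function of $x$, and it is constant only if $y_4-y_3=(s/s')(y_1-y_2)$. This equation has $n^3e(s/s')$ solutions. Extending the sum over $x$ from $A$ to the whole plane, we obtain
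\[\Av|\beta_x(s)\beta_x(s')|^2\le\frac{p^2}{n^5}\cdot n^3e(s/s')=K^{-2}e(s/s'),\]
which implies \eqref{eq:pair}. Consequently,
\[\Big(\sum_s\omega(s)|\beta(s)|\Big)^2\le\Av\Big(\sum_s\omega(s)|\beta_x(s)|\Big)^2
\le K^{-1}\sum_{\rho\ne0}e(\rho)^{1/2}\sum_{s'}\omega(\rho s')\omega(s').\]
At most $M^2$ values of $\rho$ contribute, so \eqref{eq:weighted} follows from the Cauchy--Schwarz inequality.
\end{proof}

\subsection{Decay of the large values}
We prove two kinds of bounds for $\lambda_L$. The first has good dependence on $K$, but just fails to be summable in $L$.

\begin{lemma}\label{lem:critical}
Let $1\le L\le p^{1/2}$, and put $\Gamma=(\Theta(L^4)\log(2L))^{1/2}$. Then
\begin{align}
\lambda_L^4&\ll L^{-2}+K^{-1}\Gamma L^{-1},\label{eq:crit1}\\
\lambda_L^4&\ll K^{-4}L^{-2}+K^{-3}\Gamma L^{-1}.\label{eq:crit2}
\end{align}
\end{lemma}

\begin{proof}
Choose $S\subset\F_p^*$ with $|S|=L$ and $|\beta|\ge\lambda_L$ on $S$. Apply \eqref{eq:posdef} to $\beta$, and then \eqref{eq:weighted} with $\omega=r_{S-S}$. By Corollary \ref{cor:eight},
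\[(L\lambda_L)^4\ll L^2+\Big(\sum_{z\ne0}r_{S-S}(z)|\beta(z)|\Big)^2\ll L^2+K^{-1}L^3\Gamma.\]
This is \eqref{eq:crit1}.

Now let $T=\{-1/s\colon s\in S\}$. By \eqref{eq:dual}, we have $|\gamma|\ge K\lambda_L$ on $T$. Applying \eqref{eq:posdef} to $\gamma$ and using \eqref{eq:dual} once more gives
\[(LK\lambda_L)^4\ll L^2+K^2\Big(\sum_{s\ne0}r_{T-T}(-1/s)|\beta(s)|\Big)^2.\]
Multiplicative energy is unchanged by the substitution $s\mapsto-1/s$. Hence \eqref{eq:weighted} and Corollary \ref{cor:eight} bound the right-hand side by $O(L^2+KL^3\Gamma)$, which proves \eqref{eq:crit2}.
\end{proof}

The second bound gains a small power of $L$.

\begin{lemma}\label{lem:gain}
For $1\le L\le p^{1/4}$, we have
\[\lambda_L^4\ll\big(1+K^{-2}\Theta(L^2)\big)L^{-1.001}.\]
\end{lemma}

\begin{proof}
Put $W=1+K^{-2}\Theta(L^2)$. Choose $S$ as in the previous proof, and write $\Em(S)=L^3/M$.

\textbf{Case 1:} $M\ge L^{0.001}$. Inequality \eqref{eq:weighted} with $\omega=1_S$ gives $\lambda_L^4\le W/(ML)$, as required.

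\textbf{Case 2:} $M<L^{0.001}$. Let $S'$ be the subset provided by Lemma \ref{lem:sumproduct}, and set
\[L'=|S'|,\qquad f(x)=\sum_{s\in S'}|\beta_x(s)|,\qquad\Lambda=(\Av f(x)^3)^{1/3}.\]
Then $\Lambda\ge\Av f(x)\ge L'\lambda_L$. We bound $f(x)^2$ by applying \eqref{eq:posdef} to $\beta_x$, multiply by $f(x)$, and average over $x\in A$. By \eqref{eq:pair} and the Cauchy--Schwarz inequality in $z$,
\begin{align*}
\Lambda^3&\le L'\Lambda+K^{-1}\sum_{s\in S'}\sum_{z\ne0}r_{S'-S'}(z)\,e(z/s)^{1/2}\\
&\le L'\Lambda+K^{-1}L'\big(\Ea(S')\,\Theta(L^2)\big)^{1/2}.
\end{align*}
Thus $\Lambda^6\ll L'^3+WL'^2\,\Ea(S')$. Using the two estimates of Lemma \ref{lem:sumproduct}, we get
\[\lambda_L^6\ll L'^{-3}+WL'^{-4}\,\Ea(S')\ll WM^7L^{-1.51}\le WL^{-1.503}.\]
Since $W\ge1$, it follows that $\lambda_L^4\ll WL^{-1.002}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:moment}]
Put $\kappa=\min\{K^{-1},K^{-5/2}\}$ and $L_1=\lfloor p^{1/20}\rfloor$. Note that $K_*^{-5/2}\le\kappa\le K_*$.

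Let $L\le L_1$. Since $p^{3/4}L^4\le p^{0.95}\le n$, inequality \eqref{eq:theta1} gives
\[\Theta(L^2)\le\Theta(L^4)\ll\log(2L)+K.\]
We use \eqref{eq:crit1} if $K\le1$ and \eqref{eq:crit2} if $K\ge1$. In both cases,
\begin{equation}\label{eq:first}
\lambda_L^4\ll\kappa\,\frac{\log(2L)}{L}.
\end{equation}
On the other hand, Lemma \ref{lem:gain} gives
\begin{equation}\label{eq:second}
\lambda_L^4\ll K_*^2\log(2L)L^{-1.001}\ll K_*^2L^{-1-1/2000}.
\end{equation}
Applying \eqref{eq:first} for $L\le K_*^{10000}$ and \eqref{eq:second} for larger $L$, we obtain
\[\sum_{L\le L_1}\lambda_L^4\ll\kappa\log^2(2K_*)+K_*^{-3}\ll\kappa\log^2(2K_*).\]

For the remaining terms, we combine \eqref{eq:first} at $L=L_1$ with Corollary \ref{cor:L2}. As $K_*\le p^{1/500}$,
\[\sum_{L>L_1}\lambda_L^4\le\lambda_{L_1}^2\sum_s|\beta(s)|^2\ll K_*^{3/2}p^{-1/40}(\log p)^{3/2}\ll p^{-1/50}\le\kappa.\]
Adding the last two estimates proves the theorem.
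\end{proof}

The hypothesis on lines can be dropped if we are willing to pass to a subset.

\begin{corollary}\label{cor:subset}
Let $A\subset\F_p^2$ have $Kp$ elements, where $K_*\le p^{1/500}$. Then some non-empty subset $A'\subset A$ satisfies
\[\sum_{s\ne0}|\beta_{A'}(s)|^4\ll\min\{K^{-1},K^{-5/2}\}\log^2(2K_*).\]
\end{corollary}

\begin{proof}
If a line $\ell$ contains more than $p^{3/4}$ points of $A$, take $A'=A\cap\ell$. By Lemma \ref{lem:line}, the sum is at most $2p^{-1/4}\le2K_*^{-5/2}$. Otherwise, take $A'=A$ and apply Theorem \ref{thm:moment}.
\end{proof}

\section{Sums of distance sets (Theorems \ref{thm:two} and \ref{thm:four})}\label{sec:sums}

\subsection{Reduction to the plane}
Write $d=2m$ with $m$ odd. Choose $u,v\in\F_p$ with $u^2+v^2=-1$. The vectors $(1,0,u,v)$ and $(0,1,-v,u)$ span a plane in $\F_p^4$ on which $\|\cdot\|$ vanishes. Taking products, we obtain a subspace $H_0\subset\F_p^{d-2}$ of dimension $m-1$ on which $\|\cdot\|$ vanishes.

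The next lemma is a version of the extraction theorem of Pham, Shen, and Xue \cite{PSX}. We give a short proof that covers sets of all sizes. It uses the bound for pairs at distance zero from Koh, Pham, and Vinh \cite{KPV}, which is based on a computation in \cite{IKLPS}.

\begin{lemma}\label{lem:extract}
Let $E\subset\F_p^d$ be non-empty, with $|E|=Kp^m$. Then there is a set $A\subset\F_p^2$ such that
\[\Delta(A)\subset\Delta(E)\qquad\text{and}\qquad|A|\ge\frac{Kp^2}{2p+K}\ge\frac p3\min\{K,p\}.\]
In particular, $\Delta(E)=\F_p$ if $K\ge2p^3$.
\end{lemma}

\begin{proof}
For $m=1$, take $A=E$. Suppose that $m\ge3$, and put $n=|E|$. Let $Z$ be the number of pairs $(x,y)\in E^2$ with $\|x-y\|=0$. Apply \eqref{eq:gauss} to each of the $m$ pairs of coordinates. As $m$ is odd, this gives
\[Z=\frac{n^2}{p}-\frac1{p^{m+1}}\sum_{\xi\in\F_p^d}\Big|\sum_{x\in E}\chi(2x\cdot\xi)\Big|^2\sum_{s\ne0}\chi\Big(-\frac{\|\xi\|}{s}\Big)\le\frac{n^2}{p}+p^{m-1}n,\]
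because the sum over $s$ is always at least $-1$.

Let $g$ be a uniformly random element of the orthogonal group, and put
\[H=g(H_0\times\{0\}),\qquad V=g(H_0\times\F_p^2).\]
There are $(p^m+1)(p^{m-1}-1)$ non-zero vectors of norm zero, and by Witt's theorem they form a single orbit. Each of them therefore lies in $H$ with probability $1/(p^m+1)$. Hence we can fix $g$ so that the number $P_H$ of pairs $(x,y)\in E^2$ with $x-y\in H$ satisfies
\[P_H\le n+\frac{Z}{p^m}\le2n+\frac{n^2}{p^{m+1}}.\]

Define $P_V$ in the same way. Since $V$ has $p^{m-1}$ cosets, we have $P_V\ge n^2/p^{m-1}$. Let $J$ be the largest number of cosets of $H$ that meet $E$ and lie in a common coset $x_0+V$. The Cauchy--Schwarz inequality in each coset of $V$ gives $P_V\le JP_H$. Thus $J\ge Kp^2/(2p+K)$.

The map $x_0+g(h,y)\mapsto y$ from $x_0+V$ to $\F_p^2$ preserves distances, and its fibres are cosets of $H$. The image $A$ of $E\cap(x_0+V)$ therefore has $J$ elements, and $\Delta(A)\subset\Delta(E)$.

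Finally, if $K\ge2p^3$, then $|A|>p^2-1$. So $A=\F_p^2$, whose distance set is $\F_p$.
\end{proof}

\subsection{Proofs of the distance results}
For large planar sets we use the theorem of Murphy, Petridis, Pham, Rudnev, and Stevens, which gives $(1-o(1))p$ distances when $|B|/p^{5/4}\to\infty$. The following special case is enough.

\begin{theorem}[\cite{MPPRS}]\label{thm:large}
For every $\epsilon>0$ and every sufficiently large prime $p\equiv3\bmod4$, each set $B\subset\F_p^2$ with $|B|\ge p^{13/10}$ satisfies $|\Delta(B)|\ge(1-\epsilon)p$.
\end{theorem}

\begin{proof}[Proof of Theorem \ref{thm:two}]
Write $|E|=K_Ep^m$ and $|F|=K_Fp^m$, so that $K_EK_F^2\ge C$. If $K_E>K_F$, then exchanging the two sets preserves this inequality. We may therefore assume that $K_E\le K_F$, and then $K_F\ge C^{1/3}$.

We will first choose $p_0=p_0(\epsilon)\ge5$, and then take $C\ge(2p_0^3)^3$. If $p\le p_0$, then $\Delta(F)=\F_p$ by Lemma \ref{lem:extract}. So let $p>p_0$. If $K_F\ge p$, the result follows from Lemma \ref{lem:extract} and Theorem \ref{thm:large}.

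Otherwise, Lemma \ref{lem:extract} gives sets $A,B\subset\F_p^2$ with $\Delta(A)\subset\Delta(E)$ and $\Delta(B)\subset\Delta(F)$. After deleting points, we may suppose that $|A|=\lceil K_Ep/3\rceil$ and $|B|=\lceil K_Fp/3\rceil$. Writing $|A|=ap$ and $|B|=bp$, we have
\begin{equation}\label{eq:ab}
b^{-2}\le a\le b,\qquad b\ge C^{1/3}/3\ge 1.
\end{equation}

For non-empty subsets $A'\subset A$ and $B'\subset B$, put
\[\sigma(A',B')=\sum_{s\ne0}|\beta_{A'}(s)|^2|\beta_{B'}(s)|^2.\]
The product $\beta_{A'}\beta_{B'}$ is the Fourier transform of a probability measure supported on $\Delta(E)+\Delta(F)$. By the Cauchy--Schwarz inequality and Parseval's identity,
\[|\Delta(E)+\Delta(F)|\ge\frac{p}{1+\sigma(A',B')}.\]
Thus it is enough to find subsets with $\sigma(A',B')\le\epsilon$. We distinguish three ranges of $b$.

\textbf{Case 1:} $b\le p^{1/1000}$. By \eqref{eq:ab}, we have $\max\{a,1/a\}\le b^2\le p^{1/500}$. Corollary \ref{cor:subset} gives subsets $A'$ and $B'$ such that
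\[\sum_{s\ne0}|\beta_{A'}(s)|^4\ll b^2\log^2(2b),\qquad\sum_{s\ne0}|\beta_{B'}(s)|^4\ll b^{-5/2}\log^2(2b).\]
By the Cauchy--Schwarz inequality, $\sigma(A',B')\ll b^{-1/4}\log^2(2b)$. In view of \eqref{eq:ab}, we get $\sigma(A',B')\le\epsilon$ once $C$ is large in terms of $\epsilon$.

\textbf{Case 2:} $p^{1/1000}<b<p^{3/10}$. Corollary \ref{cor:L2} and \eqref{eq:ab} give
\begin{equation}\label{eq:AL2}
\sum_s|\beta_A(s)|^2\ll b^2\log p.
\end{equation}
If some line $\ell$ contains more than $bp^{1/2}\log p$ points of $B$, then Lemma \ref{lem:line} and \eqref{eq:AL2} show that $\sigma(A,B\cap\ell)\ll1/\log p$.

Suppose that there is no such line. We apply the results of Section \ref{sec:moment} to $B$. By \eqref{eq:theta2}, we have $\Theta(M)\ll b\log^2p$ for all $M$. Let $L=\lfloor b^{5/3}\rfloor$, so that $L\le p^{1/2}$. Then \eqref{eq:crit2} gives
\[\lambda_L^4\ll b^{-5/2}L^{-1}\log^2p\ll b^{-25/6}\log^2p.\]
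At the $L$ non-zero frequencies where $|\beta_B|$ is largest, we use $|\beta_A|\le1$ and \eqref{eq:sup}. At the other non-zero frequencies, we use $|\beta_B|\le\lambda_L$ and \eqref{eq:AL2}. This yields
\[\sigma(A,B)\ll Lb^{-2}+\lambda_L^2\,b^2\log p\ll b^{-1/3}+b^{-1/12}\log^2p.\]
In both situations we obtain subsets with $\sigma\le\epsilon$, provided that $p_0$ is large in terms of $\epsilon$.

\textbf{Case 3:} $b\ge p^{3/10}$. If $p_0$ is large in terms of $\epsilon$, then Theorem \ref{thm:large} already gives $|\Delta(B)|\ge(1-\epsilon)p$.

None of the conditions on $p_0$ involves $C$, so the two constants can be chosen in the stated order.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:four}]
Fix an integer $K_0\ge3$ so large that the bound in Corollary \ref{cor:subset} for $K=K_0$, including its implied constant, is less than $1$. Put $p_0=K_0^{500}$ and $C=2p_0^3$. If $p\le p_0$, then $\Delta(E_1)=\F_p$ by Lemma \ref{lem:extract}.

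Let $p>p_0$. For each $i$, Lemma \ref{lem:extract} gives a planar set of $K_0p$ points whose distances lie in $\Delta(E_i)$. By Corollary \ref{cor:subset}, this set has a non-empty subset $A_i$ with $\sum_{s\ne0}|\beta_{A_i}(s)|^4<1$.

Choose $x_i,y_i\in A_i$ independently and uniformly. For $t\in\F_p$, the probability that $\sum_{i=1}^4\|x_i-y_i\|=t$ equals
\[\frac1p\Big(1+\sum_{s\ne0}\chi(-st)\prod_{i=1}^4\beta_{A_i}(s)\Big).\]
By H\"older's inequality, the sum over $s\ne0$ has absolute value less than $1$. The probability is therefore positive for every $t$.
\end{proof}

\section{Constructions}\label{sec:examples}
The examples below are built from integer grids. Planar examples of this kind appear in \cite{BHIPR}.

\subsection{Sharpness of Theorems \ref{thm:two} and \ref{thm:four}}

\begin{lemma}\label{lem:grid}
Let $d\equiv2\bmod4$ and $p\equiv3\bmod4$. For every integer $N$ with $2\le N\le p$, there is a set $E\subset\F_p^d$ with $|E|=N^2p^{d/2-1}$ that has the following properties.
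\begin{enumerate}
\item For every $j\ge1$, the sum of $j$ copies of $\Delta(E)$ has at most $2jN^2$ elements.
\item $|\Delta(E)|\ll N^2/\sqrt{\log N}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Take $E=H_0\times\{1,\dots,N\}^2$, with $H_0$ as in Section \ref{sec:sums}. Every element of $\Delta(E)$ is the residue of an integer $u^2+v^2<2N^2$. This gives (1). Statement (2) follows from Landau's theorem that $O(X/\sqrt{\log X})$ integers up to $X$ are sums of two squares.
\end{proof}

Fix $0<\delta<1$ and take $N=\lfloor\sqrt{\delta p/8}\rfloor$. For large $p$, we obtain a set with $|E|\gg\delta p^{d/2}$ for which even the sum of four copies of $\Delta(E)$ has at most $\delta p$ elements. Hence the thresholds in both theorems have the correct order.

If instead we fix $C$ and take $N=\lceil\sqrt{Cp}\,\rceil$, then $|E|\ge Cp^{d/2}$ while $|\Delta(E)|=o(p)$. Hence one summand is not enough in Theorem \ref{thm:two}.

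\subsection{Necessity of the congruence conditions}

\begin{lemma}\label{lem:split}
Fix $C\ge1$ and an even dimension $d$. Let $p$ tend to infinity through odd primes, with $p\equiv1\bmod4$ if $d\equiv2\bmod4$. Then there are sets $E,F\subset\F_p^d$ such that
\[|E||F|^2\ge Cp^{3d/2}\qquad\text{and}\qquad|\Delta(E)+\Delta(F)|=o(p).\]
\end{lemma}

\begin{proof}
Write $d=2m$. Since $(-1)^m$ is a square in $\F_p$, a linear change of variables turns $\|\cdot\|$ into $x_1y_1+\cdots+x_my_m$. Let $N=\lceil\sqrt{Cp}\,\rceil$, and define
\begin{align*}
E&=\{y_1=\cdots=y_m=0\},\\
F&=\{y_1=\cdots=y_{m-1}=0,\ \ x_m,y_m\in\{1,\dots,N\}\}.
\end{align*}
For large $p$ we have $|E|=p^m$ and $|F|\ge Cp^m$. Moreover, $\Delta(E)=\{0\}$, and $\Delta(F)$ consists of the residues of the products $uv$ with $|u|,|v|<N$. By Erd\H{o}s's theorem on the multiplication table \cite{Er}, there are $o(N^2)=o(p)$ such products.
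\end{proof}

\end{document}
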